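\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry,multirow}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\bbH}{\mathbb{H}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
Shioda and Katsura proved that Kummer surfaces and generalised Kummer surfaces of supersingular abelian surfaces are unirational. We study the same problem for the quotient of an abelian variety $A$ of any dimension by a finite group $G$, in every characteristic $p>0$. Suppose that $A$ is supersingular. We prove that if $p\nmid|G|$, then every smooth projective model of $A/G$ with trivial canonical bundle and finite fundamental group is rationally chain connected. If every prime factor of $|G|$ divides $p(p^\nu+1)$ for some $\nu$, we show that $A/G$ is rationally chain connected exactly when its fundamental group is finite, and we prove unirationality for rigid actions, abelian groups and $p$-groups fixing the origin. Finally, we determine the primes $\ell$ for which the unirationality of a quotient by a rigid action of order $\ell$ is equivalent to the supersingularity of $A$.
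\end{abstract}

\title{Rational curves on generalised Kummer varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A complex K3 surface is never covered by rational curves. In the 1970s, Shioda discovered that this fails in positive characteristic \cite{Sh74}, and he proved that, in odd characteristic, the Kummer surface of an abelian surface $A$ is unirational if and only if $A$ is supersingular \cite{Sh77}. Katsura introduced generalised Kummer surfaces in order to extend this theorem to quotients by other finite groups \cite{Ka87}. Their classification was continued by Rybakov \cite{Ry24} and by Gonzalez-Hernandez \cite{GH26}, who treated the groups whose order is divisible by the characteristic.

Shioda's theorem was one of the first pieces of evidence for the conjecture of Artin, Rudakov, Shafarevich and Shioda that every supersingular K3 surface is unirational. Zou has recently proved this conjecture for Artin invariant at most nine \cite{Zo26}. On the other hand, Church has shown that a simply connected supersingular surface need not be unirational \cite{Ch25}. It is therefore natural to ask how far the original phenomenon extends.

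\begin{question}\label{question}
Let $G$ be a finite group acting on an abelian variety $A$ of any dimension. When is $A/G$ unirational, or at least rationally chain connected?
\end{question}

We are particularly interested in the quotients that play the role of K3 surfaces.

\begin{definition}
A \textbf{generalised Kummer variety} of $(A,G)$ is a smooth projective variety that is birational to $A/G$, has trivial canonical bundle and has finite \'etale fundamental group.
\end{definition}

This includes all the Calabi--Yau and irreducible symplectic resolutions of such quotients. In characteristic zero, none of them is uniruled. More generally, Koll\'ar and Larsen showed that a complex quotient $A/G$ can only be uniruled if it has non-canonical singularities \cite{KL09}.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $C_n$ is the cyclic group of order $n$. An abelian variety is \textbf{supersingular} if it is isogenous to a power of a supersingular elliptic curve. An action \textbf{preserves the group law} if it fixes the origin, and such an action is \textbf{rigid} if every non-trivial element has finitely many fixed points. Our answers to Question \ref{question} involve the following arithmetic condition.

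\begin{definition}
A prime $\ell$ is \textbf{admissible} if $\ell=p$ or $\ell\mid p^\nu+1$ for some $\nu\geq1$. A positive integer is admissible if all its prime factors are.
\end{definition}

Thus $2$ is always admissible, and an odd prime $\ell\neq p$ is admissible exactly when $p$ has even order modulo $\ell$. The order of $G$ is admissible whenever $p\equiv-1 \pmod{|G|}$. Our main result is the following.

\begin{theorem}\label{main}
Let $A$ be a supersingular abelian variety over $k$, and let $G$ be a finite group of automorphisms of the variety $A$, not necessarily preserving the group law.
\begin{enumerate}
\item If $p\nmid|G|$, then every generalised Kummer variety of $(A,G)$ is rationally chain connected.
\item If $|G|$ is admissible, then $A/G$ is rationally chain connected if and only if $\pi_1(A/G)$ is finite. In that case, every proper variety birational to $A/G$ is rationally chain connected.
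\item Suppose that $G$ preserves the group law. Then $A/G$ is unirational in each of the following cases:
\begin{itemize}
\item The action is rigid and $|G|$ has an admissible prime factor, for instance $2$ or $p$.
\item The group $G$ is the product of an abelian group and a $p$-group, $|G|$ is admissible and $A^G$ is finite.
\end{itemize}
\end{enumerate}
\end{theorem}

There is no admissibility hypothesis in (1), and wild actions are allowed in (2) and (3). For actions of prime order, we can say precisely when Shioda's criterion holds in all dimensions.

\begin{theorem}\label{prime}
Let $\ell$ be a prime, and consider the rigid actions of $C_\ell$ on abelian varieties $A$ of dimension at least two over $k$. The unirationality of $A/C_\ell$ is equivalent to the supersingularity of $A$ for all of these actions if and only if $\ell$ is admissible. More precisely:
\begin{center}
\renewcommand{\arraystretch}{1.3}
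\begin{tabular}{|c|c|p{7.6cm}|}
\hline
$\ell$ & Conditions & Unirationality of $A/C_\ell$\\ \hline
$\ell=p$ or $\ell=2$ & none & if and only if $A$ is supersingular\\ \hline
\multirow{2}{*}{$\ell\neq2,p$} & $p$ has even order mod $\ell$ & if and only if $A$ is supersingular\\ \cline{2-3}
 & $p$ has odd order mod $\ell$ & holds for some $A$ of arbitrarily large dimension with no supersingular isogeny factor\\ \hline
\end{tabular}
\end{center}
\end{theorem}

These theorems do not answer Question \ref{question} completely. We do not know whether the varieties in parts (1) and (2) of Theorem \ref{main} are unirational, or whether admissibility can be removed from (2) and (3). Nor does our method settle the remaining case of the conjecture on K3 surfaces, that of Artin invariant ten.

The key idea of the paper is to look for many points on a single twist of an Artin--Schreier curve. For suitable curves, the equations for these points are additive in the twisting parameter and in half of the coordinates, so they can be solved by polynomials over a perfect field, however many points we ask for. Solving an equation after an inseparable base change goes back to Shioda's work on Fermat surfaces \cite{Sh74}, and related constructions of isotrivial curves with many points appear in \cite{AV96,CUV12}.

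In Section \ref{sec_curves}, we introduce the curves and the equations. In Section \ref{sec_unirational}, we use them to parametrise quotients, and we prove Theorem \ref{main}(3) and Theorem \ref{prime}. In Section \ref{sec_chains}, we pass from cyclic subgroups to arbitrary groups and prove the rest of Theorem \ref{main}. Finally, Section \ref{sec_examples} contains examples.

\section{Artin--Schreier curves and additive equations}\label{sec_curves}

\subsection{Curves covering supersingular abelian varieties}

Let $q$ be a power of $p$, and let $m\geq2$ be prime to $p$. We write $H_{q,m}$ for the smooth projective curve
\[
H_{q,m}\colon\quad z^q-z=x^m .
\]
It has genus $(q-1)(m-1)/2>0$ and a single point at infinity.

\begin{definition}
A \textbf{standard pair} $(H,Z)$ is one of the following curves with a group action:
\begin{itemize}
\item The \textbf{tame pair} $(H_{q,m},\mu_m)$, where $\mu_m$ acts by scaling $x$.
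\item The \textbf{wild pair} $(H_{p,p+1},\FF_p)$, where $\FF_p$ acts by translating $z$.
\end{itemize}
\end{definition}

In both cases $H/Z\cong\PP^1$, so $Z$ has finitely many fixed points on the Jacobian $J$ of $H$. Moreover, $Z$ fixes the point at infinity. The Abel--Jacobi map based at this point therefore gives a $Z$-equivariant surjection
\begin{equation}\label{AJ}
H^{\dim J}\longrightarrow J .
\end{equation}

\begin{lemma}\label{cover}
Let $\ell$ be an admissible prime. There is a standard pair $(H,Z)$ with $Z\cong C_\ell$ such that, for every supersingular abelian variety $B$ with a rigid action of $Z$, there is a $Z$-equivariant surjection $H^M\rightarrow B$ for some $M$.
\end{lemma}

\begin{proof}
If $\ell=p$, take the wild pair and put $q=p$. Otherwise, choose $q$ with $\ell\mid q+1$ and take $(H_{q,\ell},\mu_\ell)$. In both cases, $H$ is covered by $H_{q,q+1}$, which is isomorphic over $k$ to the Hermitian curve $z^q+z=x^{q+1}$. The Hermitian curve has $q^3+1$ points over $\FF_{q^2}$ and attains the Weil bound. All its Frobenius eigenvalues are then equal to $-q$, and so $J$ is supersingular.

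Let $E$ be a supersingular elliptic curve, and let $\bbH$ be the quaternion algebra $\End(E)\otimes\Q$. The functor $\Hom(E,-)\otimes\Q$ is an equivalence between supersingular abelian varieties up to isogeny and finite-dimensional right $\bbH$-vector spaces. A generator $\gamma$ of $Z$ satisfies $\Phi_\ell(\gamma)=0$ on both $J$ and $B$, where $\Phi_\ell$ is the cyclotomic polynomial, because $\gamma-1$ is an isogeny. Hence $J$ and $B$ correspond to modules over the simple algebra $\bbH\otimes_\Q\Q(\zeta_\ell)$.

Over a simple algebra, every finitely generated module is a quotient of a power of any non-zero one. After clearing denominators, we obtain an equivariant surjection $J^N\rightarrow B$, and we conclude by \eqref{AJ}.
\end{proof}

\subsection{Solving additive equations}

A polynomial is \textbf{additive} if it is a linear combination of the monomials $t^{p^j}$ with $j\geq0$.

\begin{lemma}\label{additive}
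Let $K$ be a perfect field of characteristic $p$, let $S$ be a finite \'etale $K$-algebra and put $\Sigma=\Hom_K(S,\bar K)$. Let $b_1,\dots,b_M\in S[t]$ be additive and let $c_1,\dots,c_M\in S$. Assume that one of the following holds:
\begin{enumerate}[\upshape(a)]
\item All the $c_i$ are zero.
\item We have $q=p$, and no non-trivial $\FF_p$-linear combination of the polynomials $\sigma(b_i)$, for $\sigma\in\Sigma$ and $1\leq i\leq M$, has the form $h^p-h$ with $h\in\bar K[t]$.
\end{enumerate}
Then there are a non-constant polynomial $t(s)\in K[s]$ and polynomials $w_i(s)\in S[s]$ such that
\[
w_i(s)^q-w_i(s)=b_i(t(s))+c_i\qquad(1\leq i\leq M).
\]
\end{lemma}

\begin{proof}
Let $V=\Res_{S/K}\Ga^M$, and let $D$ be the kernel of the homomorphism
\[
\phi\colon\Ga\times V\longrightarrow V,\qquad (t,w)\longmapsto\big(w_i^q-w_i-b_i(t)\big)_i .
\]
Over $\bar K$, the fibre $\phi^{-1}(c)$ is defined by the equations
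\[
w_{i,\sigma}^q-w_{i,\sigma}=\sigma(b_i)(t)+\sigma(c_i).
\]
Thus $D$ and $\phi^{-1}(c)$ are finite \'etale covers of the $t$-line, and $\phi^{-1}(c)$ is a $D$-torsor. The identity component $D^0$ is a smooth connected unipotent group of dimension one. As $K$ is perfect, $D^0\cong\Ga$.

In case (a), this isomorphism gives the required polynomials. In case (b), Artin--Schreier theory shows that the cover $D$ is geometrically connected, so $D\cong\Ga$. Since $H^1(K,\Ga)=0$, the torsor $\phi^{-1}(c)$ is isomorphic to $\mathbb{A}^1_K$, and this isomorphism gives the required polynomials.
\end{proof}

\section{The unirationality of the quotient}\label{sec_unirational}

\subsection{Twisting by a central subgroup}

We say that a field is \textbf{perfectly rational} if it is the perfect closure of a purely transcendental extension $k(s_1,\dots,s_n)$, with $n\geq0$. If $K$ is perfectly rational, then so is the perfect closure of $K(s)$.

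\begin{lemma}\label{criterion}
Let $G$ be a finite group acting on an abelian variety $B$. Suppose that there are a $G$-torsor $P$ over a perfectly rational field $K$ and a dominant $G$-equivariant $k$-morphism $P\rightarrow B$. Then $B/G$ is unirational.
\end{lemma}

\begin{proof}
The induced map $\Spec K\rightarrow B/G$ is dominant, so $k(B/G)\subseteq K$. Being finitely generated, $k(B/G)$ lies in the rational function field $k(s_1^{1/p^e},\dots,s_n^{1/p^e})$ for some $e$.
\end{proof}

The next proposition is the main construction of the paper. It changes a torsor only in a central direction, and in exchange it produces a generic point. In this subsection and the next, actions need not be faithful.

\begin{proposition}\label{twist}
Let $(H,Z)$ be a standard pair, and let $G$ be a finite group containing $Z$ in its centre. Let $G$ act on an abelian variety $B$ preserving the group law, and suppose that there is a $Z$-equivariant surjection $f\colon H^M\rightarrow B$. Let $P$ be a $G$-torsor over a perfectly rational field $K$.

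Then there are a perfectly rational field $K'\supseteq K$, a $G$-torsor $P'$ over $K'$ and a $G$-equivariant $k$-morphism $u\colon P'\rightarrow B$ such that:
\begin{enumerate}
\item $P'/Z\cong(P/Z)_{K'}$ as $G/Z$-torsors.
\item For every $y\in P'(\overline{K'})$, the point $u(y)$ is a generic point of $B$ over $\bar K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $P/Z=\Spec S$ and $\Sigma=\Hom_K(S,\bar K)$, and choose a $K$-basis $(e_j)$ of $S$. Take indeterminates $a_{ij}$ for $1\leq i\leq M$, let $K_1$ be the perfect closure of $K(a_{ij})$, and put
\[
a_i=\sum_ja_{ij}e_j\in S\otimes_KK_1 .
\]
As $S$ is \'etale, the matrix $(\sigma(e_j))$ is invertible. The elements $\sigma(a_i)$, for $\sigma\in\Sigma$ and $1\leq i\leq M$, are therefore algebraically independent over $\bar K$.

We will apply Lemma \ref{additive} over $K_1$ to obtain $t=t(s)$ and $w_i=w_i(s)$. We let $K'$ be the perfect closure of $K_1(s)$, use $t$ to define a $Z$-torsor $Q$ over $K'$, and set
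\[
P'=(P_{K'}\times_{K'}Q)/Z,
\]
where $\gamma\in Z$ acts as $(\gamma,\gamma^{-1})$. Since $Z$ is central, $P'$ is a $G$-torsor, and it satisfies (1).

\medskip\noindent\emph{The tame pair.} By Kummer theory, $P=\Spec S[\theta]/(\theta^m-d)$ for some $d\in S^\times$, with $Z$ scaling $\theta$. Apply Lemma \ref{additive}(a) with $b_i=da_i^mt$. Define $Q$ by $\eta^m=t$, so that $\theta\eta$ is a function on $P'$, and put
\[
x_i=a_i\theta\eta,\qquad z_i=w_i .
\]
Then $z_i^q-z_i=da_i^mt=x_i^m$.

\medskip\noindent\emph{The wild pair.} By Artin--Schreier theory, $P=\Spec S[\theta]/(\theta^p-\theta-d)$ for some $d\in S$, with $Z$ translating $\theta$. Put
\[
b_i=a_it^p+a_i^pt,\qquad c_i=a_i^{p+1}-d .
\]
A non-trivial $\FF_p$-linear combination of the $\sigma(b_i)$ has the form $at^p+a^pt$, with $a$ transcendental over $\bar K$. If it were equal to $h^p-h$, then $h$ would be linear, and its leading coefficient $\alpha$ would satisfy $\alpha^p=a$ and $\alpha=-a^p$. This is impossible, as $a$ would be algebraic over $\FF_p$. Hence Lemma \ref{additive}(b) applies. Define $Q$ by $\eta^p-\eta=t^{p+1}$, so that $\theta+\eta$ is a function on $P'$, and put
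\[
x_i=a_i+t,\qquad z_i=w_i+\theta+\eta .
\]
Then $z_i^p-z_i=a_it^p+a_i^pt+a_i^{p+1}+t^{p+1}=x_i^{p+1}$.

\medskip
In both cases, the functions $(x_i,z_i)$ define a $Z$-equivariant morphism $v\colon P'\rightarrow H^M$. Let $R$ be a set of representatives of $G/Z$, and define
\[
u(y)=\sum_{g\in R}g^{-1}f(v(gy)).
\]
As $f\circ v$ is $Z$-equivariant, each summand depends only on the coset of $g$. It follows that $u$ is $G$-equivariant.

It remains to prove (2). As $g$ runs through $R$, the image $\sigma$ of $gy$ in $P'/Z$ runs once through $\Sigma$. The coordinate $x_i(gy)$ is the product of $\sigma(a_i)$ and an $m$-th root of $\sigma(d)t$ in the tame case, and it is $\sigma(a_i)+t$ in the wild case. Since $t$ is transcendental over $K_1$, the elements $\sigma(a_i)$ remain algebraically independent over the algebraic closure of $K(t)$. Hence so are the coordinates $x_i(gy)$.

This shows that $(v(gy))_{g\in R}$ is a generic point of $(H^M)^R$ over $\bar K$. The morphism $(H^M)^R\rightarrow B$ sending $(h_g)$ to $\sum g^{-1}f(h_g)$ is surjective, because $f$ is, and it sends this point to $u(y)$.
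\end{proof}

\subsection{The supersingular case}

\begin{theorem}\label{unirational}
Let $G$ be the product of a finite abelian group and a finite $p$-group, and assume that $|G|$ is admissible. Let $G$ act on a supersingular abelian variety $B$ preserving the group law, with $B^G$ finite. Then $B/G$ is unirational.
\end{theorem}

\begin{proof}
We prove by induction on $|G|$ that the hypothesis of Lemma \ref{criterion} holds. If $G$ is trivial, then $B=0$ and we take $K=k$.

Otherwise, write $G=G'\times G_p$, where $G'$ is abelian of order prime to $p$ and $G_p$ is a $p$-group. Choose a central subgroup $Z=\langle\gamma\rangle$ of prime order $\ell$, and put
\[
B_1=\Phi_\ell(\gamma)B,\qquad B_2=(\gamma-1)B .
\]
These are supersingular and $G$-stable, and the sum map $B_1\times B_2\rightarrow B$ is an equivariant isogeny. The group $Z$ acts trivially on $B_1$ and rigidly on $B_2$. By induction, there are a $G/Z$-torsor $\bar P$ over a perfectly rational field $K$ and a dominant equivariant map $\bar u\colon\bar P\rightarrow B_1$.

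We claim that $\bar P$ lifts to a $G$-torsor $P$ over $K$. If $\ell=p$, the obstruction lies in $H^2(K,\Z/p\Z)$, which vanishes in characteristic $p$. If $\ell\neq p$, then $Z\subseteq G'$, and it suffices to show that $H^1(K,G')\rightarrow H^1(K,G'/Z)$ is surjective. After choosing a primitive $|G'|$-th root of unity in $k$, Kummer theory identifies this map with $K^\times\otimes G'\rightarrow K^\times\otimes(G'/Z)$, which is surjective.

By Lemma \ref{cover}, we may apply Proposition \ref{twist} to $B_2$ and $P$. By part (1) of that proposition, $\bar u$ induces an equivariant map $P'\rightarrow B_1$. It sends a geometric point $y$ to a point of $B_1(\bar K)$ that is generic over $k$. By part (2), $u(y)$ is a generic point of $B_2$ over $\bar K$. Hence the equivariant map $(\bar u,u)\colon P'\rightarrow B_1\times B_2$ is dominant, and so is its composition with the sum map.
\end{proof}

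This proves Theorem \ref{main}(3). Indeed, if $G$ acts rigidly and an admissible prime $\ell$ divides $|G|$, then Theorem \ref{unirational} applies to a subgroup $C_\ell\subseteq G$, and $A/C_\ell$ dominates $A/G$.

\subsection{About the non-supersingular case}

We now prove the converse for admissible primes. As in Shioda's work on surfaces, the obstruction comes from transcendental classes in the second cohomology group. We refer to \cite{CTS21} for the standard facts on Brauer groups that we use.

\begin{proposition}\label{converse}
Let $\ell$ be an admissible prime, and let $G=C_\ell$ act rigidly on an abelian variety $A$ of dimension $n\geq2$. If $A/G$ is unirational, then $A$ is supersingular.
\end{proposition}

\begin{proof}
Let $F=k(A)^G$. By hypothesis, there is an extension $F'=k(\PP^n)$ of $F$ of some finite degree $N$. Fix a prime $r\neq p,\ell$. Let $\beta\in\Br(A)$ be a $G$-invariant class of $r$-power order, and let $\beta_0\in\Br(F)$ be its corestriction. The restriction of $\beta_0$ to $k(A)$ is $\ell\beta$.

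Let $L$ be a compositum of $F'$ and $k(A)$ over $F$. Since $A$ is proper, the image of $\ell\beta$ in $\Br(L)$ is unramified at every discrete valuation of $L$ that is trivial on $k$. The extension $L/F'$ is Galois of degree dividing $\ell$, which is prime to $r$. Therefore the image of $\beta_0$ in $\Br(F')$ has trivial residue along every divisor of $\PP^n$. By purity, it lies in $\Br(\PP^n)=0$. We deduce that $N\beta_0=0$, and so $N\ell\beta=0$.

Consequently, $G$ has no invariants in the last term of the exact sequence
\[
0\longrightarrow\NS(A)\otimes\Q_r\longrightarrow H^2(A,\Q_r(1))\longrightarrow V_r\Br(A)\longrightarrow0,
\]
and $H^2(A,\Q_r(1))^G$ has dimension equal to the rank of $\NS(A)^G$.

Let $D=H^1_{\mathrm{cris}}(A/W)\otimes\Q$, where $W$ is the ring of Witt vectors of $k$. An endomorphism of $A$ has the same characteristic polynomial on $D$ as on $H^1(A,\Q_r)$. Hence $(\bigwedge^2D)^G$ also has dimension equal to the rank of $\NS(A)^G$. Independent divisor classes remain independent in $\bigwedge^2D$, by the Hodge index theorem. Thus $(\bigwedge^2D)^G$ is spanned by divisor classes, and all its slopes are equal to $1$.

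Suppose that $A$ is not supersingular. Then the slopes of $D$ are not all equal to $1/2$ \cite{Oo74}, so the smallest one is some $\lambda<1/2$. If $\ell=2$, then $G$ acts as $\pm1$ and fixes all of $\bigwedge^2D$. Since $n\geq2$, the two smallest slopes of $D$, counted with multiplicity, have sum at most $\lambda+1/2<1$. This is a contradiction.

Now let $\ell$ be odd, and let $D_\lambda$ be the part of $D$ of slope $\lambda$. A generator of $G$ commutes with Frobenius, so its characteristic polynomial on $D_\lambda$ has coefficients in $\Q_p$. The roots are primitive $\ell$-th roots of unity. Since $\ell$ is admissible, $\Gal(\Q_p(\zeta_\ell)/\Q_p)$ contains $\zeta_\ell\mapsto\zeta_\ell^{-1}$. Hence there are two distinct eigenvalues with product $1$, and $(\bigwedge^2D_\lambda)^G\neq0$. This space has slope $2\lambda<1$, which is again a contradiction.
\end{proof}

For the other primes, the converse fails.

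\begin{proposition}\label{gauss}
Let $\ell$ be a prime that is not admissible, and let $J$ be the Jacobian of $H_{p,\ell}$. Then $J$ has no supersingular isogeny factor, $\mu_\ell$ acts rigidly on $J$, and $J^n/\mu_\ell$ is unirational for every $n$.
\end{proposition}

\begin{proof}
We saw in Section \ref{sec_curves} that the action is rigid. By \eqref{AJ}, Proposition \ref{twist} applies with $G=Z=\mu_\ell$, $B=J^n$ and the trivial torsor over $k$. Lemma \ref{criterion} then shows that $J^n/\mu_\ell$ is unirational.

Let $e$ be the order of $p$ modulo $\ell$. By Davenport and Hasse \cite{DH35}, the Frobenius eigenvalues of $H_{p,\ell}$ over $\FF_{p^e}$ are, up to sign, Gauss sums of characters of order $\ell$. By Stickelberger's theorem, the slopes of $J$ are therefore
\[
\frac1e\sum_{j=0}^{e-1}\Big\{\frac{ap^j}{\ell}\Big\},\qquad 0<a<\ell,
\]
where the braces denote the fractional part. As $e$ and $\ell$ are odd, none of these is equal to $1/2$.
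\end{proof}

Theorem \ref{unirational} and Propositions \ref{converse} and \ref{gauss} together prove Theorem \ref{prime}.

\section{Chains of rational curves on the quotient}\label{sec_chains}

In this section, $G$ is any finite group of automorphisms of the variety $A$. All our statements are invariant under extensions of algebraically closed fields, so we assume that $k$ is uncountable. A proper variety $Y$ is then \textbf{rationally chain connected} if any two of its closed points are joined by a connected union of rational curves. It suffices to check this for the pairs in a dense open subset of $Y\times Y$. In particular, proper unirational varieties are rationally chain connected \cite[Section IV.3]{Ko96}.

\subsection{Reducing to the case where $G$ is cyclic}

Every $g\in G$ is the composition of a translation and an automorphism $g_0$ preserving the group law. We define
\[
B_g=(g_0-1)A .
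\]
As $g_0$ has finite order, $g_0-1$ restricts to an isogeny of $B_g$, so $g_0$ has finitely many fixed points on $B_g$. If $g$ fixes a point $x$, then
\begin{equation}\label{coset}
g(a)-a=(g_0-1)(a-x)\in B_g\qquad\text{for all }a\in A .
\end{equation}

\begin{proposition}\label{chains}
Let $g_1,\dots,g_r\in G$ be elements that each have a fixed point. Suppose that each quotient $B_{g_i}/\langle(g_i)_0\rangle$ is unirational and that $B_{g_1}+\dots+B_{g_r}=A$. Then every proper variety $Y$ birational to $A/G$ is rationally chain connected.
\end{proposition}

\begin{proof}
Let $U$ be the domain of definition of the $G$-invariant rational map $\varphi\colon A\dashrightarrow Y$. Let $g$ be one of the $g_i$, and let $a\in U$. By \eqref{coset}, the coset $a+B_g$ is stable under $g$. There is some $b\in B_g$ with $(g_0-1)b=a-g(a)$, and then $g$ fixes $a+b$. Translation by $a+b$ thus identifies the action of $g_0$ on $B_g$ with the action of $g$ on $a+B_g$.

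It follows that the closure of $\varphi(U\cap(a+B_g))$ is dominated by $B_g/\langle g_0\rangle$, so it is unirational. Hence, if two points of $U$ differ by an element of $B_g$, their images are joined by a chain of rational curves.

Now consider the tuples $(a,b_1,\dots,b_r)\in A\times B_{g_1}\times\dots\times B_{g_r}$ such that
\[
a,\quad a+b_1,\quad\dots,\quad a+b_1+\dots+b_r
\]
all lie in $U$. They form a dense open subset, and for each of them $\varphi(a)$ is joined to $\varphi(a+b_1+\dots+b_r)$. Since the $B_{g_i}$ generate $A$, these pairs cover a dense open subset of $Y\times Y$.
\end{proof}

\subsection{Groups of admissible order}

Let $B\subseteq A$ be the sum of the $B_g$ over all the elements $g\in G$ that have a fixed point. The following theorem contains Theorem \ref{main}(2). The equivalence of (1) and (4) is an algebraic version of Armstrong's description of the fundamental group of an orbit space \cite{Ar68}.

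\begin{theorem}\label{admissible}
Suppose that $A$ is supersingular and that every element of $G$ with a fixed point has admissible order. The following are equivalent:
\begin{enumerate}
\item $B=A$.
\item Every proper variety birational to $A/G$ is rationally chain connected.
\item $A/G$ is rationally chain connected.
\item $\pi_1(A/G)$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). If $g$ has a fixed point, then $B_g/\langle g_0\rangle$ is unirational by Theorem \ref{unirational}. Proposition \ref{chains} gives (2), and hence (3). For (4), let $T=\pi_1(A)$, which is the product of the Tate modules of $A$. Its image in $\pi_1(A/G)$ has finite index, because $A\rightarrow A/G$ is finite and surjective and $A/G$ is normal. Taking a fixed point of $g$ as the base point, we see that $(g_0-1)T$ has trivial image. As $B=A$, these subgroups generate a subgroup of finite index in $T$. This proves (4).

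Conversely, assume that $B\neq A$. Let $N$ be the normal subgroup of $G$ generated by the elements with a fixed point. Then $G/N$ acts freely on $A/N$, so $A/N\rightarrow A/G$ is finite \'etale. The group $G$ acts on $A/B$, and $N$ acts trivially by \eqref{coset}. Thus $A\rightarrow A/B$ factors through $A/N$. It follows that $\pi_1(A/N)$ surjects onto the infinite group $\pi_1(A/B)$, so (4) fails.

Moreover, every morphism $\PP^1\rightarrow A/G$ lifts to $A/N$ and becomes constant in $A/B$. Hence all rational curves on $A/G$ are contracted by the non-constant morphism $A/G\rightarrow(A/B)/G$, so (2) and (3) fail.
\end{proof}

\subsection{Generalised Kummer varieties}

We now show that admissibility is unnecessary for generalised Kummer varieties. The reason is that the relevant elements of $G$ satisfy the following condition, familiar from the Reid--Tai criterion (see \cite{KL09}).

\begin{definition}
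Let $g$ be an automorphism of $A$ that preserves the group law and has order $m$ prime to $p$. We say that $g$ has \textbf{age at most one} if, for some primitive $m$-th root of unity $\zeta$, its eigenvalues on $H^0(A,\Omega^1_A)$ are $\zeta^{a_1},\dots,\zeta^{a_n}$, with $0\leq a_i<m$ and $\sum a_i\leq m$.
\end{definition}

\begin{proposition}\label{junior}
If $A$ is supersingular and $g$ has age at most one, then $B_g/\langle g\rangle$ is unirational.
\end{proposition}

\begin{proof}
Write $m=m_1m_2$, where $m_1$ is admissible and $m_2$ has no admissible prime factor. If $g^{m_2}$ has finitely many fixed points on $B_g$, we conclude by applying Theorem \ref{unirational} to $\langle g^{m_2}\rangle$.

Otherwise, there are a divisor $d>1$ of $m_2$ and a non-zero $g$-stable abelian subvariety $A'\subseteq B_g$ on which $\Phi_d(g)=0$. The integer $d$ is odd, and the order $e$ of $p$ modulo $d$ is also odd. For $0<a<d$ prime to $d$, let $n_a$ be the multiplicity of $\zeta^{am/d}$ in $H^0(A',\Omega^1_{A'})$. This space is a quotient of $H^0(A,\Omega^1_A)$, so
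\begin{equation}\label{age}
\sum_a a\,n_a\leq d .
\end{equation}

Let $D=H^1_{\mathrm{cris}}(A'/W)$. As $p\nmid d$, it is the direct sum of the eigenspaces $D_a$ of $g$ for the Teichm\"uller lifts of the $\zeta^{am/d}$. They all have the same rank $h$, because the characteristic polynomial of $g$ has rational coefficients. Since $H^0(A',\Omega^1_{A'})=VD/pD$ is a subspace of $D/pD$, where $V$ is the Verschiebung, we have $n_a\leq h$. For each coset $c$ of $\langle p\rangle$ in $(\Z/d\Z)^\times$, the sum $\bigoplus_{a\in c}D_a$ is a Dieudonn\'e module of rank $he$, all of whose slopes are $1/2$. Hence
\begin{equation}\label{balance}
\sum_{a\in c}n_a=\frac{he}{2}.
\end{equation}
As $e$ is odd, $h$ is even.

The $n_a$ are at most $h$ and add up to $h/2$ times the number of indices $a$. Therefore $\sum a\,n_a$ is at least $h$ times the sum of the indices $a<d/2$. If $d\geq5$, these include the distinct numbers $1$ and $(d-1)/2$, so $\sum a\,n_a\geq d+1$. This contradicts \eqref{age}.

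We deduce that $d=3$, and so $p\equiv1\pmod3$. Now \eqref{balance} gives $n_1=n_2=h/2$, and \eqref{age} forces $h=2$. Equality then holds in \eqref{age}, so $g$ has only two eigenvalues different from $1$ on $H^0(A,\Omega^1_A)$. The isogeny $g-1$ of $B_g$ is \'etale, as its kernel is killed by $m$. Thus $\dim B_g\leq2$, and $B_g=A'$ is a supersingular abelian surface with a rigid and symplectic action of $C_3$.

The quotient has nine singularities of type $A_2$, and its minimal resolution $X$ is a K3 surface \cite{Ka87}. The group $H^2(B_g,\Q_r)$, for a prime $r\neq p$, is spanned by divisors and has a four-dimensional invariant subspace. Hence $X$ has Picard number $18+4=22$. The exceptional curves span a lattice of rank $18$ whose discriminant is prime to $p$, so the discriminant group of $\NS(X)$ has $p$-rank at most four. In other words, $X$ has Artin invariant at most two. In odd characteristic, such a surface is the Kummer surface of a supersingular abelian surface \cite{Og79}, and it is therefore unirational \cite{Sh77}.
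\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $X$ be a generalised Kummer variety of $(A,G)$, of dimension $n$, and let $\omega$ be a nowhere vanishing $n$-form on $X$. The rational map $A\dashrightarrow X$ is separable and defined in codimension one. The pullback $\omega_A$ of $\omega$ is thus a non-zero regular $n$-form on $A$, so it vanishes nowhere.

Let $w\colon k(A)^\times\twoheadrightarrow\Z$ be a valuation lying over a prime divisor of $X$. As $p\nmid|G|$, its inertia group is a cyclic group $\langle g\rangle$, whose order $m$ is the ramification index. By the Hurwitz formula, $\omega_A$ vanishes to order $m-1$ along $w$. If $\varpi$ is a uniformiser, the residue of $g^*\varpi/\varpi$ is a primitive $m$-th root of unity $\zeta$.

Since $g$ acts trivially on the residue field of $w$, it fixes the centre of $w$ on $A$ pointwise. At a closed point of this centre, choose local parameters $x_1,\dots,x_n$ with $g^*x_i=\zeta^{a_i}x_i$ and $0\leq a_i<m$. The residue of $x_i/\varpi^{w(x_i)}$ is $g$-invariant, so $w(x_i)\equiv a_i\pmod m$. As $w(x_i)\geq0$, we get $w(x_i)\geq a_i$. The form $\omega_A$ is a unit multiple of $dx_1\wedge\dots\wedge dx_n$, which vanishes to order at least $\sum w(x_i)-1$ along $w$. Hence
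\[
\sum a_i\leq\sum w(x_i)\leq m .
\]
Thus $g$ has a fixed point and $g_0$ has age at most one. By Proposition \ref{junior}, $B_g/\langle g_0\rangle$ is unirational.

Let $N\subseteq G$ be generated by all the elements $g$ that arise in this way, and let $B'$ be the sum of the corresponding $B_g$. The normalisation $X'$ of $X$ in $k(A)^N$ is unramified over $X$ in codimension one, so it is \'etale over $X$ by purity of the branch locus. Therefore $X'$ is smooth and projective with finite fundamental group, and its Albanese variety is trivial. By \eqref{coset}, the map $A\rightarrow A/B'$ is $N$-invariant, so it induces a dominant rational map $X'\dashrightarrow A/B'$. This forces $B'=A$, and Proposition \ref{chains} shows that $X$ is rationally chain connected.
\end{proof}

\section{Examples of quotients}\label{sec_examples}

\subsection{Calabi--Yau quotients of products of elliptic curves}

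Let $p\geq5$, and let $E$ be a supersingular elliptic curve with a faithful action of $\mu_m$ preserving the group law, where $m\in\{2,3,4,6\}$. If $3\mid m$, then $j(E)=0$ and $p\equiv2\pmod3$, so $m$ is always admissible. For $n\geq2$, the group
\[
G=\{(\epsilon_1,\dots,\epsilon_n)\in\mu_m^n\mid\epsilon_1\cdots\epsilon_n=1\}
\]
has finitely many fixed points on $E^n$. By Theorem \ref{unirational}, $E^n/G$ is unirational. For $m=2$ and $m=3$, these quotients are birational to the Calabi--Yau varieties of Cynk and Hulek \cite{CH07}, which exist in every dimension. The quotient of $E^n$ by the diagonal action of $\mu_m$ is also unirational. For $m=n=3$, its resolution is a rigid Calabi--Yau threefold.

\subsection{The action of order $p$}

Let $E$ be an elliptic curve, and let
\[
B=\{(P_1,\dots,P_p)\in E^p\mid P_1+\dots+P_p=O\}\cong E^{p-1}.
\]
The cyclic permutation of the coordinates is a rigid action of $C_p$ on $B$. By Theorem \ref{prime}, whenever $n(p-1)\geq2$, the quotient $B^n/C_p$ is unirational if and only if $E$ is supersingular. For $(p,n)=(2,2)$ and $(3,1)$, the supersingular quotients are the rational surfaces described in \cite[Section 5]{GH26}.

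\subsection{An action of order seven in characteristic two}

The prime $2$ has order three modulo $7$. The Jacobian $J$ of $z^2+z=x^7$ in characteristic two is a threefold with slopes $1/3$ and $2/3$, and $J^n/\mu_7$ is unirational for every $n$ by Proposition \ref{gauss}. For $n\geq3$, every non-trivial element of $\mu_7$ has age at least $3n/7>1$. These unirational quotients therefore have terminal singularities and torsion canonical class.

\subsection{Groups generated by involutions}

Let $G$ act on a supersingular abelian variety $A$ preserving the group law, with $A^G$ finite, and suppose that $G$ is generated by involutions. The sum of the $B_g$ over the involutions $g$ is all of $A$, since $G$ acts trivially on the quotient of $A$ by this sum. As $2$ is admissible, Theorem \ref{unirational} and Proposition \ref{chains} show that every proper model of $A/G$ is rationally chain connected, in every characteristic. This applies to all finite Coxeter groups and, by the Feit--Thompson theorem, to all non-abelian finite simple groups.

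\end{document}
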